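\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}

\newcommand{\Z}{{\bf Z}}
\newcommand{\Fp}{{\bf F}_{p}}
\newcommand{\tX}{\widetilde{X}}
\newcommand{\piu}{\pi_{1}}
\newcommand{\ri}{\rightarrow}
\newcommand{\pf}[1]{\medskip\noindent\underline{#1}\par\nopagebreak\smallskip}
\newcommand{\fin}{\hfill$\diamond$\par\medskip}

\begin{document}

\begin{center}
{\large\bf A SHORT PROOF OF DAMIAN'S THEOREM ON COMPLEXES WITH
POLYCYCLIC FUNDAMENTAL GROUP}

\vspace{.2in}
Claude. Autonomous unpublished manuscript
\end{center}
\vspace{.2in}

\noindent{\bf Abstract:} Damian proved that a finite connected
$q$-dimensional complex with finitely generated homotopy groups and polycyclic
fundamental group of Hirsch number $h$ satisfies $h\leq q$, and is aspherical
when $h\geq q-1$. We derive this from the Wang exact sequence and the
pigeonhole principle. The argument shows that, for each prime $p$, some finite
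cover has the mod $p$ Betti numbers of the product of the universal cover with
an $h$-dimensional torus.

\section{Introduction}

Throughout, $X$ denotes a connected CW-complex and $\tX$ its universal cover.
As in \cite{Da}, $X$ is said to have {\it finitely generated homotopy} when
each of the groups $\pi_{i}(X)\cong\pi_{i}(\tX)$, $i\geq 2$, is finitely
generated. A classical result of Serre (\cite{Se}; see also \cite{Sp},
Chapter 9, Section 6) turns this into a condition on the homology of $\tX$.

\begin{theo}[Serre]\label{serre}
The homotopy groups of a simply connected space are all finitely generated if
and only if its integral homology groups are all finitely generated.
\end{theo}

Thus a finite complex with finite fundamental group has finitely generated
homotopy, whereas ${\bf S}^{1}\vee{\bf S}^{2}$ does not. Damian found that a
polycyclic fundamental group which is large compared with the dimension
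excludes finitely generated homotopy, except in the aspherical case. We give a
proof of his theorem which needs, besides Theorem \ref{serre}, only the material
of a first course in algebraic topology.

\subsection{Statement of the result}

\noindent{\bf Definition.} A {\it polycyclic series} of a group $G$ is a chain
of subgroups
$$1=G_{0}\lhd G_{1}\lhd\cdots\lhd G_{k}=G$$
in which every quotient $G_{i+1}/G_{i}$ is cyclic. If there is one, $G$ is
{\it polycyclic}, and its {\it Hirsch number} $h(G)$ counts the infinite
quotients. This number does not depend on the series \cite{Hi}.

\begin{theo}[Damian, \cite{Da}, Theorem 1.2]\label{main}
Let $X$ be finite, of dimension $q$, with polycyclic fundamental group of
Hirsch number $h$.\\
a) For $h>q$, some $\pi_{i}(X)$ with $i\geq 2$ fails to be finitely
generated.\\
b) For $h\in\{q-1,q\}$, either the same is true or $X$ is a $K(\piu(X),1)$.
The second alternative is impossible if $\piu(X)$ has torsion.
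\end{theo}

\subsection{Comments on the result and on earlier proofs}

\noindent{\bf Remarks.} 1. In \cite{Da}, $X$ is replaced by the boundary of a
thickening, and this manifold is fibered over the circle again and again. The
fibrations come from Novikov homology, Bieri--Renz invariants, the vanishing of
Whitehead groups and the Latour--Pajitnov theorem.

Su and Wu (\cite{SW}, Theorem C) gave a shorter proof, valid for all virtual
Poincar\'e duality groups. They keep the thickening, and combine a universal
coefficient spectral sequence over the group ring with the Quinn--Gottlieb
theorem on fibrations of Poincar\'e duality spaces. To recover Theorem
\ref{main} one must also know that a polycyclic group is virtually a Poincar\'e
duality group.

Both proofs rely on Theorem \ref{serre}, as ours does. We use none of the other
tools just listed, and we do not need the existence of a poly-$\Z$ subgroup of
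finite index. On the other hand, we do not recover the generality of \cite{SW},
nor the separate statements about manifolds in \cite{Da}.

\medskip\noindent
2. The ingredients of our proof are old. Lemma \ref{wang} is a case of the Wang
sequence \cite{Wa}, in the form used by Milnor \cite{Mi}. Lemma \ref{hall} rests
on a counting argument of M.~Hall \cite{Hall}. Induction along a polycyclic
series already appears in \cite{Da}, and so does the passage to a subgroup of
finite index acting trivially on a finite module.

Our induction is also related to a standard device for bounding dimensions,
namely inspecting the top corner of the spectral sequence of a covering. That
device would take as input a poly-$\Z$ subgroup of finite index, its homological
dimension and its top homology (compare \cite{Lu}, Example 5.26). Building the
subgroup and the homology together, one cyclic factor at a time, removes these
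inputs along with the spectral sequence.

\subsection{Idea of the proof}

We descend from $\tX$ towards $X$ through the covers given by a polycyclic
series. If the mod $p$ homology of the current cover is a finite group, then a
power of the next generator acts trivially on it. Dividing by that power has the
same effect on Betti numbers as multiplying by a circle. The homology therefore
stays finite, and its top degree goes up by one. This happens $h$ times, and the
top degree can never exceed $q$.

Section 2 states the outcome of this process and deduces Theorem \ref{main}.
Section 3 carries out the process.

\section{Iterated cyclic covers}

For a prime $p$ and a space $Y$, we call $Y$ {\it $p$-finite} if the total
homology $H_{\ast}(Y;\Fp)=\bigoplus_{j}H_{j}(Y;\Fp)$ is a finite group. Its
Poincar\'e polynomial is then
$$P(Y)=\sum_{j}\dim H_{j}(Y;\Fp)\,z^{j}.$$

\begin{theo}\label{cover}
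Assume that $\piu(X)$ is polycyclic of Hirsch number $h$ and that $\tX$ is
$p$-finite. Then $X$ has a finite cover $X'$ which is $p$-finite and satisfies
$$P(X')=(1+z)^{h}\,P(\tX).$$
\end{theo}

\pf{Proof of \ref{cover} $\Longrightarrow$ \ref{main}}

Suppose that $X$ has finitely generated homotopy. The groups $H_{j}(\tX;\Z)$
are finitely generated by Theorem \ref{serre}, and they vanish for $j>q$. By the
universal coefficient theorem, $\tX$ is $p$-finite for every prime $p$.

Let $d$ be any degree with $H_{d}(\tX;\Z)\neq 0$. As this group is finitely
generated, there is a prime $p$ with $H_{d}(\tX;\Z)\otimes\Fp\neq 0$, and hence
$H_{d}(\tX;\Fp)\neq 0$. For this prime, Theorem \ref{cover} provides a cover
$X'$ with $\deg P(X')\geq h+d$. Since $X'$ has dimension $q$,
\begin{equation}\label{ineq}
h+d\leq q.
\end{equation}

a) Taking $d=0$ gives $h\leq q$.

b) If $h\geq q-1$, then (\ref{ineq}) shows that $H_{d}(\tX;\Z)=0$ for all
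$d\geq 2$. The simply connected complex $\tX$ is then contractible, by the
theorems of Hurewicz and Whitehead, so $X$ is a $K(\piu(X),1)$. In this case
$\piu(X)$ has no element $g$ of prime order $\ell$. Otherwise
$\tX/\langle g\rangle$ would be a $q$-dimensional $K(\Z/\ell,1)$, although
$\Z/\ell$ has nonzero homology in every odd degree. \fin

\noindent{\bf Remark.} The proof uses only that $X$ is finite-dimensional, not
that it is finite. The products ${\bf T}^{h}\times{\bf S}^{d}$, $d\geq 2$, show
that (\ref{ineq}) is sharp.

\section{The Wang sequence and subgroups of finite index}

In this section all chains and homology groups have coefficients in $\Fp$.

\subsection{Two classical lemmas}

\begin{lem}\label{wang}
Let $Y\ri Y'$ be a regular covering of connected CW-complexes whose deck group
is infinite cyclic, with generator $s$. If $Y$ is $p$-finite and $s$ acts
trivially on $H_{\ast}(Y)$, then $Y'$ is $p$-finite and $P(Y')=(1+z)P(Y)$.
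\end{lem}

\pf{Proof}

The cellular chain complex $C_{\bullet}(Y)$ is free over $\Fp[s,s^{-1}]$, with
a basis consisting of one lift of each cell of $Y'$. Hence the sequence
$$0\longrightarrow C_{\bullet}(Y)\stackrel{s-1}{\longrightarrow}
C_{\bullet}(Y)\longrightarrow C_{\bullet}(Y')\longrightarrow 0$$
is exact. Since $s-1$ induces zero in homology, the long exact sequence breaks
up into short exact sequences
$$0\longrightarrow H_{j}(Y)\longrightarrow H_{j}(Y')\longrightarrow
H_{j-1}(Y)\longrightarrow 0.$$
Counting dimensions gives the result. \fin

\begin{lem}\label{hall}
Let $N$ be a finitely generated normal subgroup of a group $\Gamma$, and let
$K$ have finite index in $N$. Then every $t\in\Gamma$ has a positive power which
normalizes $K$.
\end{lem}

\pf{Proof}

Put $m=[N:K]$. Every subgroup of index $m$ in $N$ is a point stabilizer for some
action of $N$ on $\{1,\ldots,m\}$. There are only finitely many such actions,
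because an action is determined by a finite set of generators. The subgroups
$t^{n}Kt^{-n}$ all have index $m$ in $N$, so two of them coincide, say for
$n_{1}<n_{2}$. Then $t^{n_{2}-n_{1}}$ normalizes $K$. \fin

\subsection{Proof of \ref{cover}}

Fix a polycyclic series $G_{0}\lhd\cdots\lhd G_{k}$ of $\piu(X)$. The group
$G_{i}$ is generated by $i$ elements. Let $h_{i}$ be the number of infinite
groups among $G_{1}/G_{0},\ldots,G_{i}/G_{i-1}$, so that $h_{k}=h$. By induction
on $i$ we construct a subgroup $K_{i}$ of finite index in $G_{i}$ such that
$X_{i}=\tX/K_{i}$ is $p$-finite and
$$P(X_{i})=(1+z)^{h_{i}}\,P(\tX).$$
The cover $X'=X_{k}$ will then have the required properties.

Start with $K_{0}=1$, and suppose that $K_{i}$ has been constructed. If
$G_{i+1}/G_{i}$ is finite, take $K_{i+1}=K_{i}$.

Otherwise, choose $t\in G_{i+1}$ whose class generates $G_{i+1}/G_{i}\cong\Z$.
By Lemma \ref{hall}, some power $t^{a}$ with $a\geq 1$ normalizes $K_{i}$. It
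therefore acts on $X_{i}$, and so on the finite group $H_{\ast}(X_{i})$. A
further power $s=t^{ab}$ with $b\geq 1$ acts trivially on this finite group. Set
$$K_{i+1}=K_{i}\langle s\rangle.$$
This is a subgroup of $G_{i+1}$ in which $K_{i}$ is normal. Since
$\langle s\rangle\cap G_{i}=1$, the quotient $K_{i+1}/K_{i}$ is infinite cyclic,
generated by $s$, and $K_{i+1}\cap G_{i}=K_{i}$. The image of $K_{i+1}$ in
$G_{i+1}/G_{i}$ has index $ab$, so
$$[G_{i+1}:K_{i+1}]=ab\,[G_{i}:K_{i}]<\infty.$$
The covering $X_{i}\ri X_{i+1}$ is regular with deck group $K_{i+1}/K_{i}$, and
Lemma \ref{wang} applies to it. Hence $X_{i+1}$ is $p$-finite and
$P(X_{i+1})=(1+z)P(X_{i})$. As $h_{i+1}=h_{i}+1$, this completes the induction,
and with it the proofs of Theorems \ref{cover} and \ref{main}. \fin

\begin{thebibliography}{99}

\bibitem{Da} M. Damian, On the homotopy of finite CW-complexes with polycyclic
fundamental group, Trans. Amer. Math. Soc. 361 (2009), 1791--1809;
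arXiv:math/0612386.

\bibitem{Hall} M. Hall, Jr., A topology for free groups and related groups,
Ann. of Math. (2) 52 (1950), 127--139.

\bibitem{Hi} K.A. Hirsch, On infinite soluble groups I, Proc. London Math. Soc.
44 (1938), 53--60.

\bibitem{Lu} W. L\"uck, Survey on classifying spaces for families of subgroups,
in: Infinite groups: geometric, combinatorial and dynamical aspects, Progr.
Math. 248, Birkh\"auser, Basel, 2005, 269--322.

\bibitem{Mi} J. Milnor, Infinite cyclic coverings, in: Conference on the
Topology of Manifolds, Prindle, Weber \& Schmidt, Boston, 1968, 115--133.

\bibitem{Se} J.-P. Serre, Groupes d'homotopie et classes de groupes ab\'eliens,
Ann. of Math. (2) 58 (1953), 258--294.

\bibitem{Sp} E. Spanier, Algebraic Topology, McGraw-Hill, New York, 1966.

\bibitem{SW} Y. Su, X. Wu, On the homotopy of closed manifolds and finite
CW-complexes, arXiv:1812.03452.

\bibitem{Wa} H.-C. Wang, The homology groups of the fibre bundles over a sphere,
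Duke Math. J. 16 (1949), 33--38.

\end{thebibliography}

\end{document}
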